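\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\D}{\mathbf D}
\newcommand{\scrH}{\mathscr H}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
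\newcommand{\cB}{\mathcal B}
\newcommand{\En}{\mathsf E}
\newcommand{\wT}{\widetilde T}
\newcommand{\wP}{\widetilde P}
\newcommand{\ot}{\otimes}
\newcommand{\varep}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Leaf}{Leaf}

\begin{document}

\title[No positive energy for Thompson's group $T$]{R.~Thompson's group $T$ has no positive energy representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jones constructed unitary representations of Thompson's group $T$ in the hope of reaching chiral conformal field theories, and then found examples for which this fails.
We prove that it always fails: a projective unitary representation of $T$ whose rotations are continuous, with a generator bounded below, is trivial.
No assumption is made on how the representation is built.
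The proof combines an energy inequality with a level by level analysis of the tree, reminiscent of the decomposition of Pythagorean representations.
We also determine which tree tensor networks admit a non-zero sub-representation with continuous rotations.
\end{abstract}

\maketitle

\section*{Introduction}

Thompson's group $T$ consists of the piecewise linear homeomorphisms of the circle that preserve the dyadic points, break only at such points, and have powers of $2$ as slopes \cite{CFP96}.
It is finitely presented and simple, and it approximates every orientation-preserving diffeomorphism of the circle.
This led Jones to use $T$ as a discrete substitute for the symmetry group of a chiral conformal field theory.
By refining a periodic spin chain along binary trees he obtained many unitary representations of $T$ \cite{Jones17}.
To describe a chiral theory, such a representation must pass a basic test: the dyadic rotations must extend to a continuous one-parameter group whose generator, the energy, is bounded below.

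Jones showed that the test fails for a family of examples built from the Temperley--Lieb algebra, because the rotations are discontinuous \cite{Jones18}.
Kliesch and Koenig proved the same discontinuity for almost every tree tensor network \cite{KK20}.
These theorems leave exceptional networks, infinite-dimensional data and projective representations untouched.
Moreover, discontinuity cannot be the general obstruction: the Pythagorean representations of Brothier and Jones \cite{BJ19} include $L^2(\R/\Z)$, where the rotations are continuous.
The question is thus whether \emph{some} representation of $T$ passes the test.

{\bf Brief outline of the article.}
We answer this question in the negative.
Part of our approach is related to the work of Brothier and Wijesena \cite{BW23}.
They decompose a Pythagorean representation by cutting the infinite binary tree at depth $n$ and measuring what the vertices at that depth carry.
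Two of their arguments have counterparts here \cite[Section 2]{BW23}.
An estimate that holds over a whole level at once, and decays geometrically with the depth, forces a vector into a distinguished subspace.
When the initial data are finite-dimensional, compactness along a ray produces a vector with an exact property.
We show that positivity of the energy supplies an estimate of the first kind in an arbitrary representation, with no Pythagorean pair in sight.
The second argument then deals with tensor networks.

{\bf Detailed content of the article and main results.}
Write $\D=\Z[1/2]$ and let $r_t$ be the rotation by $t$.
A projective unitary representation $\pi$ of $T$ is \emph{rotation-continuous} if there is a self-adjoint operator $L$ such that $\pi(r_t)$ is the class of $e^{itL}$ for all $t\in\D$.
It has \emph{positive energy} if $L$ can be chosen bounded below.

\begin{letterthm}\label{theo:A}
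Every projective unitary representation of Thompson's group $T$ with positive energy is trivial.
\end{letterthm}

In particular, no sub-representation of a Jones representation has positive energy unless $T$ acts trivially on it.
This holds whichever planar algebra, tensor network or Pythagorean pair is used.
The same goes for a generator bounded above, as one sees by reflecting the circle.

The first step of the proof does not use positivity.
Let $\wT$ be the lift of $T$ to the real line, and let $\wP\supset\wT$ be the group obtained by allowing real breakpoints and real translations.
A subset of $\wP$ is \emph{bounded} if its elements have boundedly many breakpoints modulo $1$ and use finitely many slopes altogether.

\begin{letterthm}\label{theo:B}
A rotation-continuous projective unitary representation of $T$ lifts to a unitary representation of $\wT$.
Every such lift extends to a unitary representation of $\wP$ that is strongly continuous on bounded subsets, for the topology of uniform convergence.
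\end{letterthm}

Thus an element of $T$ that is shrunk along a ray tends strongly to the identity.
For tensor networks this gives an exact criterion.

\begin{lettercor}\label{cor:C}
Let $\fH$ be a finite-dimensional Hilbert space, $R:\fH\to\fH\ot\fH$ an isometry, and $\sigma_R$ the associated Jones representation of $T$.
The following assertions are equivalent.
\begin{enumerate}
\item The representation $\sigma_R$ has a non-zero sub-representation on which $\sigma_R(r_t)$ tends strongly to the identity as $t\to0$ in $\D$.
\item The representation $\sigma_R$ has a non-zero invariant vector.
\item There is a non-zero subspace $\fQ\subset\fH$ with $R(\fQ)\subset\fQ\ot\fQ$ on which $(R\ot\id)R=(\id\ot R)R$.
\end{enumerate}
\end{lettercor}

The corollary decides whether a continuous sub-representation exists.
We do not attempt to list all of them.

{\bf Plan of the article.}
Section \ref{sec:prelim} introduces the groups and a family of elementary maps that we call bumps.
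Theorem \ref{theo:B} is proved in Section \ref{sec:cont}.
In Section \ref{sec:energy} we show that a map with slopes $2$ and $1/2$ multiplies the energy by at most $9/2$, however many breakpoints it has.
In Section \ref{sec:tree} we sum the resulting estimates over the levels of a tree, and we deduce Theorem \ref{theo:A} and Corollary \ref{cor:C}.

{\bf Comparison to earlier results.}
The theorems of \cite{Jones18,KK20} concern representations built from finite-dimensional data.
Kliesch and Koenig also give a necessary condition for continuity; Corollary \ref{cor:C} gives a necessary and sufficient one for the existence of a continuous sub-representation.
Del Vecchio, Iovieno and Tanimoto showed that, in a conformal net, a jump of the derivative produces a proper soliton rather than an implementable symmetry \cite{DIT20}.
They start from an action of the smooth diffeomorphism group, whereas we assume neither a net, nor a stress-energy tensor, nor a vacuum vector.
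Theorem \ref{theo:A} may also be compared with the triviality of unitary positive energy representations of the Virasoro algebra with zero central charge \cite{Gomes86}.
For $T$, passing to a central extension does not help.
To our knowledge no earlier no-go theorem applies to all representations of $T$.
Besides the compactness argument of \cite{BW23}, we use the cohomology computation of Ghys and Sergiescu \cite{GS87}, Higman's double commutator trick \cite{Higman54}, and the analyticity argument of Reeh and Schlieder \cite{RS61}.

\section{Preliminaries}\label{sec:prelim}

{\bf Convention.}
Inner products are linear in the first variable, and limits of operators are strong limits.
Maps are composed from right to left and $[g,h]=ghg^{-1}h^{-1}$.
For a unitary representation $\sigma$ we often use the inequality
\begin{equation}\label{eq:triangle}
\|\sigma(gh)\xi-\xi\|\leq\|\sigma(g)\xi-\xi\|+\|\sigma(h)\xi-\xi\|.
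\end{equation}

\subsection{Groups of piecewise linear maps}
Let $\wP$ be the group of increasing homeomorphisms $g$ of $\R$ that satisfy $g(x+1)=g(x)+1$ and are piecewise linear, with slopes in $2^\Z$ and finitely many breakpoints modulo $1$.
It contains the translations $r_t:x\mapsto x+t$.
The subgroup $\wT$ consists of the elements that preserve $\D$ and have their breakpoints in $\D$, and $T=\wT/\langle r_1\rangle$.
A map supported in an interval of length at most $1$ is identified with its periodic version, and supports are read in $\R/\Z$.

The group $T$ is simple, and the elements of $T$ supported in the interior of a given proper arc with dyadic endpoints form a perfect group \cite{CFP96}.
For $g\in\wP$, the flow $t\mapsto g^{-1}r_tg$ moves points at speed $1/g'$.

\subsection{Bumps}
Let $q\in\{2,4\}$, $x\in\R$, $\ell>0$ and $m\geq0$.
The \emph{bump} $b_q(x,\ell,m)$ is the homeomorphism of $\R$ supported in $[x,x+(q+1)\ell+m]$ that has slopes $q$, $1$, $1/q$ on consecutive intervals of lengths $\ell$, $m$, $q\ell$.
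On the middle interval it is the translation by $(q-1)\ell$.
Its \emph{width} is $(q+1)\ell+m$, and it is \emph{dyadic} if $x,\ell,m\in\D$.
Comparing slopes shows that bumps can be concatenated and nested:
\begin{align}
b_q(x,\ell,m+m'+q\ell)&=b_q(x+q\ell+m,\ell,m')\,b_q(x,\ell,m),\label{eq:concat}\\
b_q(x,\ell+\ell',m)&=b_q(x+q\ell,\ell',m)\,b_q(x,\ell,m+(q+1)\ell').\label{eq:nest}
\end{align}

Let $\cB$ be the group of compactly supported homeomorphisms of $\R$ generated by all the $b_4(x,\ell,m)$.
Statements like the next one are classical, see \cite{BS16}; we include the short proof.

\begin{lemma}\label{lem:perfect}
The group $\cB$ is perfect.
\end{lemma}

\begin{proof}
On a given compact set, any translation, and some map of slope $4$, agrees with a bump or the inverse of one.
Hence the class $\alpha(\ell,m)$ of $b_4(x,\ell,m)$ in the abelianisation does not depend on $x$, and $\alpha(\ell,m)=\alpha(4\ell,4m)$.
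Fix $\ell$.
By \eqref{eq:concat} there is an additive map $a$ on $\R$ with $\alpha(\ell,m)=a(m+4\ell)$.
By \eqref{eq:nest},
\[
a(m+4\ell)=\alpha(4\ell,4m)=\sum_{j=0}^3\alpha(\ell,4m+5j\ell)=a(16m+46\ell)\qquad(m\geq0).
\]
So $a$ vanishes on a half-line, and therefore everywhere.
\end{proof}

\subsection{Quaternary trees}\label{sec:F4}
Let $F_4$ be the group of increasing piecewise linear homeomorphisms of $[0,1]$ with slopes in $4^\Z$ and breakpoints in $\D$.
A finite rooted tree in which every vertex has four children or none encodes a subdivision of $[0,1]$.
Every element of $F_4$ maps one such subdivision affinely onto another \cite[Section 4]{Brown87}.

A \emph{comb} is a tree in which only the root and fourth children may have children; the trivial tree is a comb.
For a tree $t$, let $g_t\in F_4$ map the subdivision of $t$ onto that of the comb with the same number of leaves.
Every element of $F_4$ has the form $g_s^{-1}g_t$.
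For $i=1,2,3$, let $y_i=g_t$ where $t$ is obtained by splitting the root and then its $i$th child.
Explicitly,
\[
y_i=b_4\Bigl(\frac{i-1}{4},\frac{4-i}{16},\frac{i}{16}\Bigr)\in\cB.
\]

\subsection{The second homology of $T$}\label{sec:GS}
Ghys and Sergiescu proved that $H^*(T;\Z)=\Z[\alpha,\chi]/(\alpha\chi)$ with $\alpha,\chi$ in degree $2$ \cite{GS87}.
Here $\chi$ is the Euler class, that is, the class of the extension $\wT$.
The class $2\alpha$ is represented by the discrete Godbillon--Vey cocycle
\[
\mathrm{gv}(g,h)=\sum_{x\in\R/\Z}\det\begin{pmatrix}\log_2h'(x+)&\log_2(gh)'(x+)\\ \Delta\log_2h'(x)&\Delta\log_2(gh)'(x)\end{pmatrix},
\]
where $\Delta$ denotes the jump of a step function.
Consequently $(\alpha,\chi):H_2(T;\Z)\to\Z^2$ is an isomorphism.

\subsection{Jones representations of tensor type}
Let $R:\fH\to\fH\ot\fH$ be an isometry.
To a finite binary tree $t$ attach the space $\fH^{\ot\Leaf(t)}$, and let the splitting of a leaf act by $R$ on the corresponding factor.
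The completed inductive limit is a Hilbert space $\scrH\supset\fH$.
An element of $T$ that maps the leaves of $s$ to those of $t$ acts by the corresponding cyclic permutation of the factors.
This defines $\sigma_R$ \cite{Jones17,KK20}.

Let $F\subset T$ be the stabiliser of $0$.
Cutting the tree at a vertex $\nu$ gives a factorisation $\scrH\cong\scrH\ot\scrH_\nu'$.
In it, the copy of $h\in F$ on the interval of $\nu$ acts as $\sigma_R(h)\ot\id$.

\section{Representations with continuous rotations}\label{sec:cont}

Throughout this section $\pi$ is a projective unitary representation of $T$, and $U(t)$ is a strongly continuous one-parameter unitary group that lifts $\pi(r_t)$ for $t\in\D$.

\subsection{Removing the Godbillon--Vey class}

\begin{lemma}\label{lem:lift}
The representation $\pi$ lifts to a unitary representation of $\wT$.
\end{lemma}

\begin{proof}
As $T$ is perfect, the obstruction class of $\pi$ is a morphism $\omega:H_2(T;\Z)\to\mathrm U(1)$.
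Choose $g,h\in T$ supported in $[-1/4,0]$ and $[0,1/4]$, respectively, with $g'(0-)=h'(0+)=2$.
They commute, so they define a class $z\in H_2(T;\Z)$.
We have $\chi(z)=0$ since $g$ and $h$ fix a common point.
Only $x=0$ contributes to $\mathrm{gv}(g,h)-\mathrm{gv}(h,g)=-2$, so $\alpha(z)=\pm1$.
By Subsection \ref{sec:GS}, $z$ generates $\ker\chi$.

Up to inversion, $\omega(z)$ is the commutator of unitary lifts $\hat g,\hat h$ of $\pi(g),\pi(h)$.
For small dyadic $t>0$, the element $g$ lies in a perfect subgroup that commutes with $r_thr_{-t}$.
Hence $\hat g$ commutes with $U(t)\hat hU(-t)$.
Letting $t\to0$ gives $\omega(z)=1$.
Thus $\omega$ factors through $\chi$, and its pull-back to $\wT$ is trivial.
\end{proof}

Fix any lift $\sigma$.
For now we only know that $\sigma(r_t)$ is a scalar multiple of $U(t)$.

\subsection{Thin bumps}
We work with sequences in $\wT$, multiplied termwise, and we ignore finitely many terms.
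A sequence $(g_n)$ is \emph{null} if $\sigma(g_n)\to\id$.
Null sequences form a group $\cN$.
A sequence is null as soon as it is null along each part of a finite partition of the indices.

Let $\cK$ be the group generated by the constant sequences and the sequences $(r_{t_n})$ with $(t_n)$ bounded.
It normalises $\cN$, because the sets $\{U(t)\xi:|t|\leq C\}$ are compact.
For $g\in\wT$ and $t\in\D$ put
\[
c^g_t:=r_{-t}\,g^{-1}r_tg.
\]
The sequence $(c^g_{t_n})$ belongs to $\cK$ if $(t_n)$ is bounded.
It is null if $t_n\to0$, since the scalars cancel in a commutator.

A \emph{thin bump} is a sequence of dyadic bumps $b_2(x_n,\ell_n,m_n)$ of width at most $1$ with $\ell_n\to0$.
We usually drop the index $n$.

\begin{proposition}\label{prop:thin}
Every thin bump is null.
\end{proposition}

\begin{proof}
Put $\delta=2^{-10}$, $J=[-\delta,\delta]$ and $J'=[-1/8,1/8]$.
Let $\cM$ be the group generated by the thin bumps supported in $J$.

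{\bf Claim 1.}
There are disjoint sets $Z_1,Z_2\subset\R/\Z$, both disjoint from $J'$, with the following property.
For every $b\in\cM$ and $i=1,2$ there is a sequence $h_i$ supported in $Z_i$ such that $bh_i$ is null.

It suffices to treat a generator $b=b_2(x,\ell,m)$.
Put $a_1=1/4$ and $a_2=5/16$.
Let $g\in\wT$ fix $0$, with $1/g'$ equal to $2$ on $[0,a_i]$, to $1/2$ on $[a_i,3a_i/2]$, and to $1$ elsewhere.
Near $0$, the map $c^g_\ell$ is the identity to the left of $-\ell$, has slope $2$ on $[-\ell,0]$, and is the translation by $\ell$ to the right of $0$.
Put $c_y=r_{y+\ell}\,c^g_\ell\,r_{-y-\ell}$.
The sequence $c_{x+2\ell+m}^{-1}\,c_x$ is null, and it agrees with $b$ near $0$.
Away from the breakpoints of $g$ its two factors are opposite translations.
So it equals $bh_i$, with $h_i$ supported within distance $4\delta$ of $\{a_i,3a_i/2\}$.
This proves the claim.

{\bf Claim 2.}
The quotient $\cM/(\cM\cap\cN)$ is abelian.
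The class $\beta(\ell,m)$ of $b_2(x,\ell,m)$ does not depend on $x$, and $\beta(2\ell,2m)=\beta(\ell,m)$ whenever both are defined.

For $b,b'\in\cM$ we have $[b,b']=[bh_1,b'h_2']\in\cN$, which gives the first assertion.
If $k\in\cK$ is supported in $J'$, then $[k,b]=[k,bh_1]\in\cN$.
Apply this first to a constant sequence $k$ that equals $x\mapsto2x$ on $J$.
Apply it next to $k=(c^g_{t_n})$, where $|t_n|\leq2\delta$ and $g$ is supported in $[-1/16,1/16]$ with $1/g'=2$ on $[-8\delta,8\delta]$.
This last $k$ is the translation by $t_n$ on $J$.
The claim follows.

{\bf Claim 3.}
We have $\beta(\ell,m)=0$ whenever $m\leq\delta/8$.

Let $m\leq\delta/4$ for the moment, so that all the bumps below fit in $J$.
By Claim 2, \eqref{eq:nest} and \eqref{eq:concat},
\begin{align*}
\beta(\ell,m)=\beta(2\ell,2m)&=\beta(\ell,2m)+\beta(\ell,2m+3\ell)\\
&=\beta(\ell,4m+5\ell)=\beta(\ell,m)+\beta(\ell,3m+3\ell).
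\end{align*}
Hence
\begin{equation}\label{eq:three}
\beta(\ell,3m+3\ell)=0.
\end{equation}
By \eqref{eq:concat} and \eqref{eq:three} we get $4\beta(\ell,0)=\beta(\ell,6\ell)=0$ and $5\beta(\ell,0)=\beta(\ell,8\ell)=2\beta(\ell,3\ell)=0$.
Thus $\beta(\ell,0)=0$, and $\beta(\ell,m+2\ell)=\beta(\ell,m)$.

Suppose that no $\ell_n$ lies in $3\D$.
Then $m_n+2j\ell_n\in3\D$ for some $j\in\{2,3,4\}$, and after partitioning the indices $j$ is constant.
We can write $m+2j\ell=3m'+3\ell$ with $m'\geq0$ dyadic, so $\beta(\ell,m)=0$ by \eqref{eq:three}.
In general, subtracting a suitable power of $2$ writes $\ell_n$ as a sum of two positive elements of $\D\setminus3\D$.
An application of \eqref{eq:nest} proves the claim.

Finally, \eqref{eq:concat} cuts an arbitrary thin bump into boundedly many thin bumps with $m\leq\delta/8$.
Each of them is conjugate to an element of $\cM$ by a sequence of rotations, so it is null.
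\end{proof}

\subsection{Extension to real breakpoints}

\begin{proof}[Proof of Theorem \ref{theo:B}]
A lift exists by Lemma \ref{lem:lift}.
Let $\sigma$ be any lift.

{\bf Claim.}
A bounded sequence $(g_n)$ in $\wT$ that tends uniformly to the identity is null.

The linear pieces of $g_n$ with slope different from $1$ have lengths tending to $0$.
If $g_n$ is not a translation, choose a piece $I$ of maximal slope and, to its right within one period, a piece $I'$ of minimal slope.
Put $\ell=\min(|I|,|I'|/2)$.
Let $b$ be the dyadic bump with slope $2$ on the initial part of $I$ of length $\ell$, and slope $1/2$ on the initial part of $I'$ of length $2\ell$.
Replace $g_n$ by $g_nb^{-1}$.
This adds at most one piece, and it lowers the number of pieces that have one of the two extreme slopes.
So after boundedly many steps one of the extreme slopes disappears, and after boundedly many more we reach a translation $r_{t_n}$.
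All the bumps used are thin, so $t_n\to0$.
For small $t>0$ we have, in $\wT$,
\[
r_t=b_2(1/2,t,1/2-t)\,b_2(0,t,1/2-2t).
\]
The claim now follows from Proposition \ref{prop:thin}.

Every $g\in\wP$ is the uniform limit of a bounded sequence $(g_n)$ in $\wT$.
Indeed, move the vertices of the graph of $g$ to nearby dyadic points, and replace each segment of slope $2^j$ by two segments of slopes $2^j$ and $2^{j\pm1}$.
By the claim, $\sigma(g_n)$ and $\sigma(g_n^{-1})$ are strongly Cauchy, and their limits do not depend on the sequence.
Setting $\sigma(g)=\lim_n\sigma(g_n)$ defines a unitary representation of $\wP$.
The approximants of the elements of a bounded set can be taken in one bounded set.
Hence the claim also gives continuity on bounded sets.
\end{proof}

\section{The energy inequality}\label{sec:energy}

Assume from now on that $\pi$ has positive energy, and let $\sigma$ be a representation of $\wP$ given by Theorem \ref{theo:B}.
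Then $\sigma(r_t)U(-t)$ is a continuous character of $\R$.
So $\sigma(r_t)=e^{itL}$ for all real $t$, with $L$ bounded below.
Fix $c\geq0$ such that $|L|\leq L+c$.
Define the \emph{energy} of a vector by
\[
\En(\xi):=\|(L+c)^{1/2}\xi\|^2\in[0,\infty].
\]
It is invariant under rotations.
Since $|e^{ix}-1|^2\leq2|x|$, we have
\begin{equation}\label{eq:holder}
\|\sigma(r_t)\xi-\xi\|^2\leq2|t|\,\En(\xi).
\end{equation}

Let $A\subset\R/\Z$ be a finite union of closed arcs of total length $1/3$.
There is a unique $g_A\in\wP$ that fixes $0$ and has slope $2$ on $A$ and slope $1/2$ elsewhere.
Every element of $\wP$ with slopes in $\{2,1/2\}$ has the form $r_tg_A$.
The flow $\phi^A_t:=g_A^{-1}r_tg_A$ is slow on $A$, with speed $1/2$, and fast off $A$, with speed $2$.

\begin{theorem}\label{theo:energy}
For every such $A$ and every vector $\xi$ we have $\En(\sigma(g_A)\xi)\leq\frac92\En(\xi)$.
\end{theorem}

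The idea is to complete $\phi^A$ to three flows whose speeds add up to a constant.
Their product is a rotation, up to small defects at the points where the speeds jump.
Reversing the order of the flows inverts the defects but preserves positivity of the energy.
So the defects cancel in the imaginary part of a matrix coefficient, and analyticity controls the real part.

\begin{proof}
The domain of $L$ is a core for the closed form $\En$.
We may thus assume that $\xi$ is a unit vector in this domain.

Put $A_1=A$.
Choose a finite union of closed arcs $A'$ of total length $1/3$, and $a_0>0$, such that $A'+a$ is disjoint from $A$ for $|a|\leq a_0$.
Put $A_3=A'+a$, and let $A_2$ be the closure of the complement of $A_1\cup A_3$.
It also has length $1/3$.
Define
\[
\Theta_a(t)=\phi^{A_3}_t\phi^{A_2}_t\phi^{A_1}_t,\qquad\Theta_a'(t)=\phi^{A_1}_t\phi^{A_2}_t\phi^{A_3}_t.
\]
For small $t>0$ let $\kappa_x=b_4(x-5t/2,t/2,0)$, which is supported in $[x-5t/2,x]$.
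For a finite union $X$ of disjoint closed arcs, let $K(X)$ be the product of the $\kappa_x$ over its left endpoints and of the $\kappa_x^{-1}$ over its right endpoints.
Put $W(u,t)=K(A)K(A'+u)^{-1}$.

{\bf Claim 1.}
For $|a|\leq a_0/2$ and all sufficiently small $t>0$,
\[
\Theta_a(t)=r_{9t/2}\,W(a-2t,t),\qquad\Theta'_a(t)=r_{5t/2}\,W(a+2t,t)^{-1}\,r_{2t}.
\]

Away from the endpoints of the arcs, one flow is slow and two are fast, so both products are the translation by $9t/2$.
At an endpoint $x$ exactly two flows change speed.
They do so in opposite ways, and they are consecutive in both products.

Suppose that the one applied first is fast to the left of $x$.
The composition of the two maps $[x-5t/2,x-2t]$ onto $[x,x+2t]$, and maps $[x-2t,x]$ onto $[x+2t,x+5t/2]$.
Near $x$ it is therefore $r_{5t/2}\kappa_x$.
If the one applied first is slow to the left of $x$, the same computation gives $r_{5t/2}\kappa_x^{-1}$.
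The third flow acts near $x$ as $r_{2t}$.
When it is applied before the other two, it turns $\kappa_x$ into $\kappa_{x-2t}$.
We obtain
\[
\Theta_a(t)=r_{9t/2}K(A)K(A'+a-2t)^{-1},\qquad\Theta_a'(t)=r_{9t/2}K(A'+a)K(A-2t)^{-1}.
\]
Since $K(X+u)=r_uK(X)r_{-u}$, this proves the claim.

Put $H_j=\sigma(g_{A_j})^*(L+c)\sigma(g_{A_j})\geq0$.
Note that $H_1$ does not depend on $a$.
Fix a smooth probability density $w$ supported in $[-a_0/2,a_0/2]$.
For $\im z\geq0$ define
\[
\Psi(z)=\frac12\int w(a)\bigl\langle\bigl(e^{izH_3}e^{izH_2}e^{izH_1}+e^{izH_1}e^{izH_2}e^{izH_3}\bigr)\xi,\xi\bigr\rangle\,da.
\]
The integrand is continuous in $(a,z)$ by Theorem \ref{theo:B}.
So $\Psi$ is continuous, bounded by $1$, and holomorphic for $\im z>0$.
Moreover $\Psi(0)=1$ and $\Psi(-\bar z)=\overline{\Psi(z)}$.
Put $\lambda=\frac92\langle L\xi,\xi\rangle+3c$, which is at most $\frac92\En(\xi)$.

{\bf Claim 2.}
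We have $\im\Psi(t)=\lambda t+o(t)$ as the real number $t$ tends to $0$.

The function $\im\Psi$ is odd on $\R$, so we may take $t>0$.
By Theorem \ref{theo:B}, $\sigma(W(u,t))\to\id$ as $t\to0$, uniformly in $|u|\leq a_0$.
Write $\psi(u,t)=\langle\sigma(W(u,t))\xi,\xi\rangle$.
We have $\sigma(r_t)\xi=\xi+itL\xi+o(t)$.
Therefore Claim 1 gives, uniformly in $a$,
\begin{align*}
\langle\sigma(\Theta_a(t))\xi,\xi\rangle&=\psi(a-2t,t)+\tfrac92it\langle L\xi,\xi\rangle+o(t),\\
\langle\sigma(\Theta'_a(t))\xi,\xi\rangle&=\overline{\psi(a+2t,t)}+\tfrac92it\langle L\xi,\xi\rangle+o(t).
\end{align*}
After integration against $w$, the terms in $\psi$ contribute
\[
\frac12\int\bigl(w(u+2t)-w(u-2t)\bigr)\im\psi(u,t)\,du
\]
to the imaginary part of $e^{-3ict}\Psi(t)$.
This is $o(t)$, because $w$ is smooth and $\psi\to1$ uniformly.
The claim follows.

{\bf Claim 3.}
We have $1-\Psi(iy)=\lambda y+o(y)$ as $y\to0^+$.

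The bounded harmonic function $\im\Psi$ is the Poisson integral of its boundary values.
By the Cauchy--Riemann equations,
\[
-\frac{d}{dy}\Psi(iy)=\frac{\partial\im\Psi}{\partial x}(iy)=\int_\R\frac{2t^2y}{\pi(t^2+y^2)^2}\cdot\frac{\im\Psi(t)}{t}\,dt.
\]
The kernel is positive, has integral $1$, and concentrates at $0$ as $y\to0$.
By Claim 2, $\im\Psi(t)/t$ is bounded and tends to $\lambda$ at $0$.
So the derivative tends to $-\lambda$, which proves the claim.

To conclude, observe that
\[
\Psi(iy)=\int w(a)\re\langle e^{-yH_3}e^{-yH_2}e^{-yH_1}\xi,\xi\rangle\,da\leq\|e^{-yH_1}\xi\|\leq\tfrac12\bigl(1+\|e^{-yH_1}\xi\|^2\bigr).
\]
By Claim 3 this gives
\[
\Bigl\langle\frac{1-e^{-2yH_1}}{2y}\xi,\xi\Bigr\rangle\leq\lambda+o(1).
\]
By monotone convergence the left-hand side tends to $\|H_1^{1/2}\xi\|^2=\En(\sigma(g_A)\xi)$.
\end{proof}

\begin{corollary}\label{cor:energy}
Let $k\in\wP$ have slopes in $\{4,1,1/4\}$, with slope $1$ outside a set of length at most $1/3$ in $\R/\Z$.
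Then $\En(\sigma(k)\xi)\leq(9/2)^2\En(\xi)$ for all $\xi$.
\end{corollary}

\begin{proof}
Choose $A$ of length $1/3$ that contains the pieces where $k'=4$ and avoids the interior of those where $k'=1/4$.
Both $g_A$ and $kg_A^{-1}$ have slopes in $\{2,1/2\}$, so Theorem \ref{theo:energy} applies twice.
\end{proof}

\section{Decay along the tree and proofs of the main results}\label{sec:tree}

We keep the assumptions of Section \ref{sec:energy} until the end of the proof of Theorem \ref{theo:A}.

\subsection{Acting on a whole level at once}

\begin{definition}
Let $h\in\cB$ and $\varep>0$, and let $S\subset\R$ be invariant under $r_1$.
For $x\in S$ consider the copy $y\mapsto x+\varep h((y-x)/\varep)$ of $h$.
When these copies have disjoint supports, their product $h[S,\varep]\in\wP$ is called a \emph{layer} of $h$.
\end{definition}

\begin{proposition}\label{prop:layer}
For every $h\in\cB$ there are constants $C,M>0$ with the following property.
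If $\varep>0$ and distinct points of $S$ are at distance at least $M\varep$, then
\[
\|\sigma(h[S,\varep])\xi-\xi\|\leq C\sqrt{\varep\,\En(\xi)}\qquad\text{for all }\xi.
\]
\end{proposition}

\begin{proof}
On elements supported in a fixed interval, the map $h\mapsto h[S,\varep]$ is multiplicative once $M$ is large.
For large $M$, Corollary \ref{cor:energy} applies to the layers of a bump and of its inverse.
Hence, for each $h\in\cB$ and large $M$, the layers of $h$ multiply the energy by at most a constant depending only on $h$.

By Lemma \ref{lem:perfect} and \eqref{eq:triangle}, it suffices to treat $h=[h_1,h_2]$.
Suppose that $h_1,h_2$ are supported in $[-D,D]$, and take $M\geq8D$.
Put $a=h_1[S,\varep]$, $b=h_2[S,\varep]$ and $r=r_{3D\varep}$.
The support of $ra^{-1}r^{-1}$ is disjoint from those of $a$ and $b$.
Therefore
\[
[a,b]=[[a,r],b]=(ara^{-1})\,r^{-1}\,(brb^{-1})\,\bigl((ba)r^{-1}(ba)^{-1}\bigr).
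\]
Each of the four factors has the form $ur^{\pm1}u^{-1}$, where $u^{-1}$ multiplies the energy by a bounded amount.
By \eqref{eq:holder} such a factor moves $\xi$ by at most $\sqrt{6D\varep\,\En(\sigma(u^{-1})\xi)}$.
We conclude using \eqref{eq:triangle}.
\end{proof}

The \emph{intervals of level $n$} are the $[j4^{-n},(j+1)4^{-n}]$.
Let $\Gamma_n\subset\wT$ be the group of maps that preserve each of them and act on each as a rescaled element of $F_4$.
The elements of $\Gamma_n$ have unbounded slopes and unboundedly many breakpoints.
Nevertheless the whole group almost fixes every vector of finite energy.

\begin{theorem}\label{theo:decay}
There is a constant $C$ such that, for all large $n$ and all $\xi$,
\[
\sup_{g\in\Gamma_n}\|\sigma(g)\xi-\xi\|\leq C\,2^{-n}\sqrt{\En(\xi)}.
\]
\end{theorem}

\begin{proof}
We may assume $\En(\xi)\leq1$.
For $X\subset F_4$, let $d_n(X)$ be the supremum of $\|\sigma(g)\xi-\xi\|$ over the $g\in\Gamma_n$ that act on each interval of level $n$ by some element of $X$.

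Put $Y=\{\id,y_1,y_2,y_3\}$.
Choose a power $M$ of $4$ for which Proposition \ref{prop:layer} applies to $y_1,y_2,y_3$, and let $4^n\geq M$.
Sort the intervals of level $n$ by the residue of $j$ modulo $M$.
An element counted in $d_n(Y)$ is then a product of $3M$ layers with $\varep=4^{-n}$.
Hence $d_n(Y)\leq C_02^{-n}$ for some constant $C_0$.

Let $X_N$ be the set of the $g_t$ such that $t$ has at most $N$ vertices with children.
Let $X_N'\subset X_N$ consist of the identity and of those $g_t$ for which the four subtrees below the root of $t$ are combs.
We turn a tree into a comb in two stages.

First, we turn the four subtrees below the root into combs.
This writes an element of $X_N$ as an element of $X'_N$ composed with a map that acts on each quarter of $[0,1]$ by an element of $X_{N-1}$.
Thus
\[
d_n(X_N)\leq d_n(X'_N)+d_{n+1}(X_{N-1}).
\]
Second, suppose that the four subtrees of $t$ are combs but that $t$ is not a comb.
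Let $i\leq3$ be the position of the first non-trivial subtree.
Applying $y_i$ produces a tree whose first three subtrees are trivial and whose fourth subtree again has four combs below its root.
So $g_t$ is $y_i$ followed by an element of $X'_{N-1}$ acting on the last quarter, and
\[
d_n(X'_N)\leq d_n(Y)+d_{n+1}(X'_{N-1}).
\]
Since $X_0=X_0'=\{\id\}$, induction on $N$ gives $d_n(X'_N)\leq2C_02^{-n}$ and $d_n(X_N)\leq4C_02^{-n}$ for all $N$.
Every element of $F_4$ has the form $g_s^{-1}g_t$, so $d_n(F_4)\leq8C_02^{-n}$.
\end{proof}

\subsection{Triviality of positive energy representations}

\begin{proof}[Proof of Theorem \ref{theo:A}]
Let $\xi$ have finite energy.
Let $\eta_n$ be the vector of least norm in the closed convex hull of $\sigma(\Gamma_n)\xi$.
It is fixed by $\Gamma_n$, and $\eta_n\to\xi$ by Theorem \ref{theo:decay}.

Let $h=b_4(x,\ell,m)$ be any dyadic bump of width less than $4^{-n}$.
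For all dyadic $t$ in some open interval, $r_{-t}hr_t$ is supported in a single interval of level $n$, and so belongs to $\Gamma_n$.
Consider the function
\[
z\mapsto(\sigma(h)-\id)e^{iz(L+c)}\eta_n.
\]
It is continuous for $\im z\geq0$, holomorphic for $\im z>0$, and zero on a real interval.
By the reflection principle it vanishes identically.
Taking $z=0$ gives $\sigma(h)\eta_n=\eta_n$.

By \eqref{eq:nest} and \eqref{eq:concat}, the element $h_0=b_4(0,1/16,0)$ is a product of dyadic bumps of width less than $4^{-n}$.
So $h_0$ fixes every $\eta_n$, and hence it fixes $\xi$.
Vectors of finite energy are dense, so $h_0$ lies in the kernel of $\pi$.
Since $T$ is simple, $\pi$ is trivial.
\end{proof}

\subsection{Tree tensor networks}

\begin{proof}[Proof of Corollary \ref{cor:C}]
It is clear that (2) implies (1).

Assume (1), and take a unit vector $\xi$ in the given sub-representation.
On that sub-representation the dyadic rotations extend by uniform continuity to a strongly continuous one-parameter group, so Theorem \ref{theo:B} applies.
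We follow the ray that goes down the left side of the binary tree.
For $h\in F$ let $h_n$ be its copy on $[0,2^{-n}]$.
The sequence $(h_n)$ is bounded and tends to the identity, so $\sigma_R(h_n)\xi\to\xi$.

Cut the tree at the $n$th vertex of the ray, and let $\varrho_n$ be the reduced density operator of $\xi$ on the factor $\scrH$.
We have just seen that $\Tr(\varrho_n\sigma_R(h))\to1$.
Let $p$ be the projection of $\scrH$ onto $\fH$.
Approximating $\xi$ by vectors attached to finite trees shows that $\Tr(\varrho_np)\to1$.
As $\fH$ is finite-dimensional, a subsequence of $(\varrho_n)$ converges in trace norm to a density operator $\varrho$ supported in $\fH$.
It satisfies $\Tr(\varrho\,\sigma_R(h))=1$ for all $h\in F$, so its range consists of $F$-invariant vectors.

Hence the space $\fQ$ of $F$-invariant vectors lying in $\fH$ is non-zero.
Invariance under the copies of $F$ on the two halves of $[0,1]$ gives $R(\fQ)\subset\fQ\ot\fQ$.
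Invariance under the element that exchanges the two binary trees with three leaves gives $(R\ot\id)R=(\id\ot R)R$ on $\fQ$.
This is (3).

Assume (3).
The transpose of $R$ makes the dual $\fQ^*$ an associative algebra.
Its product is surjective because $R$ is injective, so this finite-dimensional algebra is not nilpotent.
It therefore has a matrix algebra as a quotient, and hence a non-zero trace $\eta\in\fQ$.
The representative of $\eta$ on a tree with $k$ leaves is the multilinear form $(a_1,\dots,a_k)\mapsto\eta(a_1\cdots a_k)$.
This form does not depend on the tree and is invariant under cyclic permutations.
So $\eta$ is $T$-invariant, which is (2).
\end{proof}

\begin{remark}
Condition (3) fails whenever $(R\ot\id)R-(\id\ot R)R$ is injective.
This is so for $Re_j=e_j\ot e_{j+1}$, with indices modulo $\dim\fH\geq2$.
By real analyticity it is then so for almost every isometry $R$.
We recover the generic discontinuity found by Kliesch and Koenig \cite{KK20}, in the form that a generic network has no non-zero sub-representation with continuous rotations.
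\end{remark}

\end{document}
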